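\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Approximation Threshold of Euclidean Facility Location\\ for Large Powers of the Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Facility Location Problem in Euclidean spaces of arbitrary dimension, when a connection costs the $\alpha$th power of its length. Let $\gamma_\alpha$ be the solution of $\gamma=1+(3^{\alpha/2}-1)e^{-\gamma}$. For every $\alpha$ above an absolute constant, we give a $(\gamma_\alpha+\eps)$-approximation and show that a factor of $\gamma_\alpha-\eps$ is NP-hard. This is the threshold of general metrics with exponent $\alpha/2$, and it is asymptotically half of the best previously known factor. The same technique shows that $\sqrt3$ is the exact threshold of the Euclidean $k$-Supplier Problem when $O(k)$ suppliers may be opened. Our bound on $\alpha$ is very large, and for $\alpha=2$ we obtain only the lower bound.
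\end{abstract}

\section{Introduction}

An instance of the \textsc{Facility Location Problem} (FLP) has a set $C$ of \emph{cities}, a set $F$ of \emph{facilities}, opening costs $f_i\ge0$ and connection costs $c_{ij}\ge0$. The goal is to choose $O\subseteq F$ minimizing $\sum_{i\in O}f_i+\sum_{j\in C}\min_{i\in O}c_{ij}$. In the M$^\alpha$FLP, the cost $c_{ij}$ is the $\alpha$th power of a metric. In the E$^\alpha$FLP, cities and facilities are given points of $\mathbb R^d$, the dimension $d$ is part of the input, and $c_{ij}=|i-j|^\alpha$. For $\tau>1$, let $\gamma(\tau)$ be the solution of
\[
\gamma=1+(\tau-1)e^{-\gamma}.
\]

General metrics are well understood. Guha and Khuller~\cite{GK} proved the lower bound $\gamma(3)\approx1.463$ for $\alpha=1$. After a long sequence of algorithms, among them~\cite{CS,JMMSV,MYZ,BA,Li}, this bound was recently matched~\cite{OAI,HMM}. Fernandes, Meira, Miyazawa and Pedrosa~\cite{FMMP} showed that the threshold of the M$^\alpha$FLP is $\gamma(3^\alpha)$ for every $\alpha\ge1.88$. They closed their paper by asking whether squared Euclidean instances are easier than squared metric ones.

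Euclidean instances are now known to be easier, but not by how much. Lee and Shin~\cite{LS} gave the first improvement for the E$^1$FLP, and Byrka et al.~\cite{B2} reached $1.4561$. For $k$-means, see Anand et al.~\cite{ACC} and~\cite{B2}. For large $\alpha$, the best result we know is the Lagrangian multiplier preserving factor $(3^\alpha+2)/3$ of~\cite{B1,B2}. With scaling and greedy augmentation~\cite{MYZ}, it gives a ratio of $\alpha\ln3-O(\ln\alpha)$ for the E$^\alpha$FLP, the same order as for general metrics. To our knowledge, the threshold of the E$^\alpha$FLP was not known for any $\alpha$. We determine it for all large $\alpha$.

\begin{theorem}\label{thm:main}
There is a constant $\alpha_0$ such that, for every $\alpha\ge\alpha_0$ and $\eps>0$, the E$^\alpha$FLP has a randomized polynomial-time $(\gamma(3^{\alpha/2})+\eps)$-approximation.
\end{theorem}

\begin{theorem}\label{thm:hard}
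For all $\alpha,\eps>0$, it is NP-hard to approximate the E$^\alpha$FLP within $\gamma(3^{\alpha/2})-\eps$, even with equal opening costs.
\end{theorem}

So, for large $\alpha$, Euclidean geometry halves the exponent exactly. The ratio is $\frac\alpha2\ln3-O(\ln\alpha)$. Both theorems extend to $\ell_q$ for $1\le q\le2$, with $\alpha/q$ in place of $\alpha/2$. Indeed, $\|a-b\|_q^q$ is a squared Euclidean distance on every finite set~\cite{Sch}, and our hard instances consist of $0/1$ vectors.

The limit $\alpha\to\infty$ leads to the \textsc{$k$-Supplier Problem}, where one opens $k$ facilities and minimizes the largest distance from a city to an open facility. In Euclidean spaces its threshold lies between $\sqrt7$~\cite{FG} and $1+\sqrt3$~\cite{NSS}. We find the threshold when the number of facilities may grow by a constant factor.

\begin{theorem}\label{thm:supplier}
For every $\eps>0$, a randomized polynomial-time algorithm for the Euclidean $k$-Supplier Problem opens $O_\eps(k)$ facilities and has radius at most $\sqrt3+\eps$ times the optimum. For every constant $\beta$, it is NP-hard to achieve $\sqrt3-\eps$ with $\beta k$ facilities.
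\end{theorem}

We do not settle the case $\alpha=2$, which is the one asked about in~\cite{FMMP}. Our constant $\alpha_0$ is enormous, and we make no attempt to reduce it.

The main contribution is the algorithm. In LP rounding, a city with no open facility of its own walks to one of its facilities, then to another city, and then to an open facility. In a metric, three steps of length one may end at distance $3$. In Hilbert space, three steps of a reversible random walk end at mean squared distance at most $3$; this is Ball's Markov type~\cite{Ball}. The difficulty is that the walk may return to a facility of the first city, which is closed. The walks that do not return can be much longer, and the power $\alpha$ magnifies this loss exponentially. We prove a geometric dichotomy. Either many walks end well within squared distance $3$, and a repair step exploits this. Or the walks that leave through different facilities have almost disjoint endpoints, and a small amount of negative correlation recovers the whole loss.

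Several ingredients come from earlier work. The clustering step is that of Chudak and Shmoys~\cite{CS}. Giving each facility a neighborhood of unit mass comes from~\cite{B1}, and tapering it with distance comes from~\cite{OAI,HMM}. We center the neighborhoods by the reflection familiar from Minty's theorem~\cite{Minty}. The hard instances use the embedding of Cohen-Addad, Karthik and Lee~\cite{CKL}, who derived lower bounds for clustering from their Johnson Coverage Hypothesis. We need a version of that hypothesis with a price per set, and we include a proof. It combines Feige's reduction~\cite{Feige}, the discrepancy bound of Babai, Nisan and Szegedy~\cite{BNS}, and a transference argument in the style of~\cite{RTTV,CFZ}.

Section~\ref{sec:kernel} develops the geometric tools. Section~\ref{sec:alg} proves Theorem~\ref{thm:main}, and Section~\ref{sec:supplier} gives the algorithm of Theorem~\ref{thm:supplier}. The lower bounds are in Section~\ref{sec:hard}, and Section~\ref{sec:concl} has some final remarks.

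\section{A kernel for each facility}\label{sec:kernel}

Let $y$ be a vector of fractional openings with $y(F)\ge1$, where $y(A)=\sum_{s\in A}y_s$. We discard facilities with $y_s=0$. After splitting facilities into co-located copies, each city $j$ has a set $F_j$ of nearest facilities with $y(F_j)=1$. Likewise, each location $u$ of a city or facility has a set $H_u$ of nearest facilities with $y(H_u)=\frac12$. We use exact real arithmetic; finite precision accounts for the $\eps$ in Theorem~\ref{thm:main}.

Call $K\colon F\to[0,1]$ a \emph{kernel} if $\sum_sy_sK(s)=1$, and let $b(K)=\sum_sy_sK(s)\,s$ be its barycenter. For a facility $i$, let $\rho_i$ be the minimum of $\sum_sy_sK(s)|s-i|^2$ over all kernels. Let $K_i$ be a kernel minimizing
\begin{equation}\label{eq:qp}
\sum_sy_sK(s)|s-i|^2+|b(K)-i|^2+\frac{\rho_i}2\sum_sy_sK(s)^2 .
\end{equation}
This is a convex quadratic program, so it is solvable in polynomial time. Define
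\[
z_i=2i-b(K_i),\qquad \mu_i(A)=\sum_{s\in A}y_sK_i(s),\qquad v_i=\sum_sy_sK_i(s)^2\le1 .
\]
At $K_i$, the derivative of~\eqref{eq:qp} in $K(s)$ is $y_s\big(|s-z_i|^2+\rho_iK_i(s)+\text{const}\big)$. Hence every kernel $K$ satisfies
\begin{equation}\label{eq:vi}
\sum_sy_s\big(|s-z_i|^2+\rho_iK_i(s)\big)\big(K(s)-K_i(s)\big)\ge0 .
\end{equation}
If $\rho_i>0$, then there is also a number $\theta_i$ such that
\begin{equation}\label{eq:taper}
K_i(s)=\min\Big\{1,\ \max\Big\{0,\ \frac{\theta_i-|s-z_i|^2}{\rho_i}\Big\}\Big\}.
\end{equation}

\subsection{The three-step inequality}

Each city $j$ will be given a \emph{scale} $R_j\ge\sum_{s\in F_j}y_s|s-j|^2$. \emph{Whenever we study one city with $R_j>0$, we place it at the origin and rescale so that $R_j=1$.} We then write
\[
A(t)=\{s\in F:|s|^2\le t\},\qquad G=F_j\cap A(2),\qquad \sigma=y(F_j\setminus G),
\]
\[
Q=\sum_{s\in F_j}y_s|s|^2\le1,\qquad b=\sum_{s\in F_j}y_s\,s,\qquad h_i=i-\frac b2,\qquad M_i=\sum_sy_sK_i(s)|s|^2 .
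\]
The walk from $j$ through $G$ is described by
\[
w(s)=\sum_{i\in G}y_iK_i(s),\qquad q(s)=\sum_{i\in G}y_iK_i(s)^2,\qquad W(t)=\sum_{s\in A(t)}y_sw(s),
\]
\[
M=\sum_{i\in G}y_iM_i,\qquad v=\sum_{i\in G}y_iv_i=\sum_sy_sq(s).
\]
Note that $W(\infty)=1-\sigma$ and $w(s)^2\le q(s)$. Let $c_0=1/1000$. We say that $j$ is \emph{crowded} if $\rho_i<c_0$ for some $i\in G$.

\begin{lemma}\label{lem:three}
Every $i\in G$ satisfies $\rho_i\le6$ and
\begin{equation}\label{eq:one}
M_i+\rho_iv_i+2|z_i-h_i|^2\le Q+2|h_i|^2+6\mu_i(F_j).
\end{equation}
If $j$ is not crowded, then
\begin{equation}\label{eq:three}
M+c_0v+2\sum_{i\in G}y_i|z_i-h_i|^2+\tfrac32|b|^2\le3Q+6W(2)+6\sigma .
\end{equation}
\end{lemma}
\begin{proof}
The indicator of $F_j$ is a kernel, so $\rho_i\le(|i|+\sqrt Q)^2\le6$. Using this kernel in~\eqref{eq:vi} and expanding the squares gives
\[
M_i+\rho_iv_i\le Q+2\ip{z_i}{b(K_i)-b}+\rho_i\mu_i(F_j).
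\]
Since $b(K_i)-b=2h_i-z_i$, the middle term equals $2|h_i|^2-2|z_i-h_i|^2$. This proves~\eqref{eq:one}. Now multiply by $y_i$ and sum over $G$. We have $\sum_{i\in F_j}y_i|h_i|^2=Q-\frac34|b|^2$, and $\sum_{i\in G}y_i\mu_i(F_j)\le W(2)+\sigma$. This gives~\eqref{eq:three}.
\end{proof}

\subsection{Sampling from the kernels}

Let $O_1$ be a random multiset that contains each facility $s$ a Poisson number $N_s$ of times, with mean $gy_s$, independently. Fix $t\in[2,4]$ and $\eta\in(0,1)$. A city $j$ that is not crowded \emph{leans on} a facility $i$ if $i\in G$ and $\mu_i(A(t))\ge\eta/2$. Facility $i$ \emph{fails} if some city leans on it while $O_1$ misses the set $A(t+\eta/2)$ of that city. Since $W(t)=\sum_{i\in G}y_i\mu_i(A(t))$,
\begin{equation}\label{eq:lean}
\text{if $j$ is not crowded and $W(t)\ge\eta$, then $j$ leans on a mass of at least $\eta/2$.}
\end{equation}
The next bound depends neither on the dimension nor on the number of cities.

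\begin{lemma}\label{lem:fail}
There is $\Gamma_1=\Gamma_1(t,\eta)$ such that facility $i$ fails with probability at most $\Gamma_1v_i/g$.
\end{lemma}
\begin{proof}
We may assume that some city leans on $i$, so $\rho_i>0$. In this proof only, place $i$ at the origin and rescale so that $\rho_i=1$. A city $j$ leaning on $i$ has $\frac16\le R_j\le1000$ and $|j|^2\le2R_j$. So its set $A(5)$ lies in $U=\{s\in F:|s|\le120\}$. Write
\[
\frac{|s-j|^2}{R_j}=\ip{\psi(s)}{\chi_j},\qquad\text{where }\psi(s)=(1,s,|s|^2)\text{ and }\chi_j=\frac{(|j|^2,-2j,1)}{R_j}.
\]
For $s\in U$, both vectors have norm at most an absolute constant $B$.

Let $\phi$ be continuous, equal to $1$ up to $t$, equal to $0$ from $t+\eta/2$ on, and linear in between. Choose a polynomial $\pi(x)=\sum_n\pi_nx^n$ with $\phi-\eta/4\le\pi\le\phi$ on $[0,B^2]$, and let
\[
Y_n=\sum_{s\in U}\Big(y_s-\frac{N_s}g\Big)K_i(s)\,\psi(s)^{\otimes n}.
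\]
The terms are independent and centered, so $\E|Y_n|^2\le B^{2n}v_i/g$. Suppose that $i$ fails because of $j$. Then
\[
\sum_{s\in U}y_sK_i(s)\,\pi(\ip{\psi(s)}{\chi_j})\ge\frac\eta4
\qquad\text{and}\qquad
\sum_{s\in U}N_sK_i(s)\,\pi(\ip{\psi(s)}{\chi_j})\le0 .
\]
Hence $\eta/4\le\sum_n\pi_n\ip{Y_n}{\chi_j^{\otimes n}}\le\sum_n|\pi_n|B^n|Y_n|$. The last expression does not involve $j$, and its second moment is $O_{t,\eta}(v_i/g)$. Markov's inequality finishes the proof.
\end{proof}

\subsection{When the inequality is almost tight}

The Cauchy--Schwarz bound $w^2\le q$ is too weak for our purposes. It improves by any constant factor when few walks are short.

\begin{lemma}\label{lem:spread}
For every $\beta>0$, there is $\eta\in(0,\frac1{40}]$ with the following property. Suppose that $j$ is not crowded, that $W(3-\eta)\le\eta$, and that $\sum_{s\in F_j}y_s\max\{|s|^2-1,0\}\le\eta$. Then $v\le\beta$, and $w(s)^2\le\beta q(s)$ for every facility $s\notin A(2)$.
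\end{lemma}
\begin{proof}
Here $o(1)$ denotes a quantity that tends to $0$ with $\eta$, uniformly over all instances. We have $\sigma\le\eta$, $W(2)\le\eta$ and $M\ge(3-\eta)(1-2\eta)$. So~\eqref{eq:three} shows that $1-Q$, $|b|$, $v$ and $\sum_{i\in G}y_i|z_i-h_i|^2$ are all $o(1)$. Consequently $\sum_{i\in F_j}y_i\big||i|^2-1\big|=o(1)$. By Markov's inequality, all facilities $i\in G$ outside a set of mass $o(1)$ satisfy
\[
|i|^2=1+o(1),\qquad |z_i-i|=o(1),\qquad v_i+\mu_i(F_j)+\mu_i(A(3-\eta))=o(1).
\]
Call these facilities \emph{typical}.

We claim that $\theta_i=2+o(1)$ for typical $i$. We have $M_i\ge3-o(1)$, because $\mu_i(A(3-\eta))=o(1)$, and $M_i\le3+o(1)$ by~\eqref{eq:one}. Since $z_i$ and $b(K_i)$ are both within $o(1)$ of $i$,
\[
S_i:=\sum_sy_sK_i(s)|s-z_i|^2=M_i-2\ip{z_i}{b(K_i)}+|z_i|^2=2+o(1).
\]
By~\eqref{eq:taper}, $S_i\le\theta_i$. Moreover, $|s-z_i|^2=\theta_i-\rho_iK_i(s)$ whenever $0<K_i(s)<1$, and the facilities with $K_i(s)=1$ have mass at most $v_i$. Thus $S_i\ge\theta_i(1-v_i)-6v_i$, and the claim follows.

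Fix $s$ with $|s|^2>2$, and let $B$ be the set of typical $i$ with $K_i(s)>0$. Suppose that $y(B)\ge\beta/2$. For $i\in B$ we have $|s-z_i|^2<\theta_i$, so
\[
\Big\langle i,\frac s{|s|}\Big\rangle\ge\frac{|s|^2-1}{2|s|}-o(1)\ge\frac13 .
\]
Hence the $y$-weighted mean $a$ of $B$ has $|a|\ge\frac13$, and some $i\in B$ has $\ip ia\ge\frac19$. For this $i$, the $y$-weighted mean of $\theta_i-|i'-z_i|^2$ over $i'\in B$ is $2\ip ia+o(1)\ge\frac15$. As $\rho_i,\theta_i\le6$, formula~\eqref{eq:taper} gives $K_i(i')\ge(\theta_i-|i'-z_i|^2)/6$. Therefore $\mu_i(F_j)\ge y(B)/30\ge\beta/60$, which contradicts typicality when $\eta$ is small.

So the facilities $i\in G$ with $K_i(s)>0$ have mass at most $\beta/2+o(1)\le\beta$. The Cauchy--Schwarz inequality over these facilities gives $w(s)^2\le\beta q(s)$.
\end{proof}

\section{An optimal approximation algorithm}\label{sec:alg}

Let $p=\alpha/2$, $\tau=3^p$ and $\gamma=\gamma(\tau)$. We round an optimal solution of the linear program
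\[
\min\Big\{\sum_if_iy_i+\sum_{i,j}c_{ij}x_{ij}\ :\ \sum_ix_{ij}=1\ \text{ for all } j,\quad 0\le x_{ij}\le y_i\ \text{ for all } i,j\Big\}.
\]
City $j$ pays $C_j^*=\sum_{s\in F_j}y_sc_{sj}$ in this solution. We set $R_j=(C_j^*)^{1/p}$, which is a valid scale by Jensen's inequality.

The constants are chosen in the following order, and none of them depends on $p$. Let $\kappa=50$, $\Gamma=\kappa^2e^{2\kappa}$ and $\beta=c_0/(20\Gamma)$. Take $\eta$ from Lemma~\ref{lem:spread}. Define leaning and failure with this $\eta$ and with $t=3-\eta$. Take $\Gamma_1$ from Lemma~\ref{lem:fail}, and let $\Lambda=12\Gamma_1/\eta$. Finally, put
\[
L=\frac{\eta\gamma}{10},\qquad g=\gamma-L-\Lambda-2,\qquad \delta=\frac\kappa L .
\]
From now on $p$ is sufficiently large, and $O(\cdot)$ hides constants independent of $p$. Since $\gamma/p\to\ln3$, we have $p\le g\le\gamma\le1.1p$ and $\delta\le\frac12$. Also, $\gamma-1\le\tau e^{-\gamma}\le\gamma$.

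\paragraph{Algorithm $A(\alpha)$}
\begin{enumerate}
\item \emph{Clustering.} Scan the locations $u$ by increasing radius of $H_u$ around $u$. Select $H_u$ if it is disjoint from the sets already selected. From each selected set, put exactly one facility in $O_0$, choosing $s$ with probability $2y_s$. Put each facility $s$ outside the selected sets in $O_0$ with probability $1-e^{-2y_s}$. All choices are independent.
\item \emph{Sampling.} Independently, draw the Poisson multiset $O_1$ with means $gy_s$.
\item \emph{Correction.} For each facility $i$, compute
\[
\xi_i=e^{\delta g}\prod_{s\in O_1}\big(1-\delta K_i(s)\big),\qquad
\ell_i=L\xi_i+\Lambda(1-v_i)+\frac{6\gamma}\eta\,\mathbf 1[i\text{ fails}].
\]
Put each $i$ in $O_2$ independently with probability $1-e^{-\ell_iy_i}$.
\item Open $O=O_0\cup O_1\cup O_2$.
\end{enumerate}

The factor $\xi_i$ favors facilities whose kernel was sampled less than expected. The last term of $\ell_i$ repairs failures, and the middle term pays for the repair.

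\begin{lemma}\label{lem:open}
Each facility $i$ is opened with probability at most $\gamma y_i$.
\end{lemma}
\begin{proof}
We have $\E\xi_i=e^{\delta g}\exp(-g\delta\sum_sy_sK_i(s))=1$. By Lemma~\ref{lem:fail}, the last term of $\ell_i$ has expectation at most $\Lambda v_i$. So $\E\ell_i\le L+\Lambda$, and the three steps together contribute at most $(2+g+L+\Lambda)y_i=\gamma y_i$.
\end{proof}

The first step has two standard properties. For every set $A$, we have $\Pr[O_0\cap A=\emptyset]\le e^{-2y(A)}$. Also, every $H_u$ meets a selected set of no larger radius, so $O_0$ has a facility within three times the radius of $H_u$ from $u$. In particular, a city with $C_j^*=0$ pays nothing.

Fix a city $j$ with $R_j>0$, normalized as before, so that $C^*_j=1$. Let $D$ be its squared distance to $O$. By Markov's inequality, $H_j$ has squared radius at most $2^{1/p}$, and $H_i$ has squared radius at most $2\rho_i$ for each facility $i$. Hence
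\begin{equation}\label{eq:sure}
D\le10\ \text{ always},\qquad\text{and}\qquad D\le\big(\sqrt2+3\sqrt{2c_0}\big)^2\le\tfrac52\ \text{ if $j$ is crowded}.
\end{equation}
Let $m(t)=y(F_j\cap A(t))$, and write $dt^p$ for $pt^{p-1}dt$. Then
\[
\int_0^\infty(1-m(t))\,dt^p=1,\qquad 1-m(t)\le t^{-p},\qquad \E D^p=\int_0^{10}\Pr[D>t]\,dt^p .
\]
Our goal is $\E D^p\le\gamma$. Call $j$ \emph{easy} if it is crowded or $W(3-\eta)>\eta$, and \emph{hard} otherwise.

\subsection{Easy cities}

\begin{lemma}\label{lem:easy}
If $j$ is easy, then $\E D^p\le2$.
\end{lemma}
\begin{proof}
Let $t_1=3-\eta/2$. We first show that $\Pr[D>t_1]\le e^{-3\gamma}$. For a crowded city, this follows from~\eqref{eq:sure}. Otherwise, by~\eqref{eq:lean}, the city leans on a subset of $G$ of mass at least $\eta/2$. If $D>t_1$, then all these facilities fail and none of them is in $O_2$. This has probability at most $\exp(-\frac{6\gamma}\eta\cdot\frac\eta2)$, as claimed.

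For $t\le t_1$, the set $O_1$ alone gives $\Pr[D>t]\le e^{-gm(t)}\le1-m(t)+e^{-g}$. Therefore
\[
\E D^p\le1+t_1^pe^{-g}+10^pe^{-3\gamma}.
\]
We have $t_1^pe^{-g}\le\tau e^{-\gamma}e^{-\eta p/6}e^{L+\Lambda+2}=O(pe^{-\eta p/20})$, and $10^pe^{-3\gamma}\le10^pe^{-3p}$. Both tend to $0$.
\end{proof}

\subsection{Hard cities}

We first measure the effect of the factors $\xi_i$. For $B\subseteq G$, let $w_B(s)=\sum_{i\in B}y_iK_i(s)$.

\begin{lemma}\label{lem:void}
There is a constant $\Gamma_2$ such that, for all $B\subseteq G$ and $A\supseteq B$,
\[
\Pr[O\cap A=\emptyset]\le\exp\Big(-\gamma y(B)-g\,y(A\setminus B)-\kappa g\sum_{s\in A}y_sw_B(s)+\Gamma g\sum_{s\notin A}y_sw_B(s)^2+\Gamma_2v\Big).
\]
\end{lemma}
\begin{proof}
Let $m=y(B)$ and $\varphi(s)=\kappa w_B(s)+\kappa\delta q(s)$. We use $\xi_i\ge1+\ln\xi_i$, the bound $\ln(1-x)\ge-x-x^2$ on $[0,\frac12]$, and $L\delta=\kappa$. They give
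\[
\sum_{i\in B}y_i\ell_i\ge(L+\Lambda+\kappa g)m-\Lambda v-\sum_{s\in O_1}\varphi(s).
\]
Given $O_1$, the set $O_2$ misses $B$ with probability $\exp(-\sum_{i\in B}y_i\ell_i)$. Independently, $O_0$ misses $B$ with probability at most $e^{-2m}$. Since $O_1$ is Poisson,
\[
\E\Big[\mathbf 1[O_1\cap A=\emptyset]\,e^{\sum_{s\in O_1}\varphi(s)}\Big]=\exp\Big(-g\,y(A)+g\sum_{s\notin A}y_s\big(e^{\varphi(s)}-1\big)\Big).
\]
As $\varphi\le2\kappa$, we have
\[
e^\varphi-1\le\varphi+\tfrac12e^{2\kappa}\varphi^2\le\kappa w_B+\Gamma w_B^2+(\kappa+\Gamma)\delta q .
\]
Now multiply the three bounds, and use $\sum_sy_sw_B(s)=m$ and $\sum_sy_sq(s)=v$. Because $\delta g\le10\kappa/\eta$, the lemma holds with $\Gamma_2=\Lambda+10\kappa(\kappa+\Gamma)/\eta$.
\end{proof}

For the rest of this section, $j$ is hard. We have
\[
\sum_{s\in F_j}y_s\max\{|s|^2-1,0\}\le\eta/2+(1+\eta/2)^{1-p}\le\eta,
\]
so Lemma~\ref{lem:spread} applies. Note also that $\sigma\le2^{-p}$. The bound $\E D^p\le\gamma$ can be tight, so every error term must be proportional to $v$ or to $\sigma$. We split the integral at $t=2$.

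\begin{lemma}\label{lem:low}
$\displaystyle\int_0^2\Pr[D>t]\,dt^p\le1-e^{-\gamma}+2^pe^{-\gamma}-\frac\sigma2\big(2^p-1.5^p\big)+O(v)$.
\end{lemma}
\begin{proof}
Fix $t<2$, write $m=m(t)$, and apply Lemma~\ref{lem:void} with $A=B=F_j\cap A(t)$. By Cauchy--Schwarz, $w_B^2\le mq$. Also $\Gamma v\le\Gamma\beta\le\frac1{20}$. Hence
\[
\Pr[D>t]\le\exp\big(-\gamma m+\Gamma\gamma mv+\Gamma_2v\big)\le e^{-\gamma m}+O(v)\,e^{-0.9\gamma m}.
\]
The second term contributes $O(v)$, since $\int_0^2e^{-0.9\gamma m(t)}dt^p\le1+2^pe^{-0.9\gamma}\le2$.

For the first term, convexity gives $e^{-\gamma m}\le e^{-\gamma}+(1-e^{-\gamma})(1-m)$. The right side integrates to at most $2^pe^{-\gamma}+1-e^{-\gamma}$. For $1.5\le t<2$, we have $\sigma\le1-m\le1.5^{-p}$, and so $e^{-\gamma m}\le e^{-\gamma}(1+2\gamma(1-m))$. On this interval, the convexity bound therefore has a slack of at least $(1-m)/2\ge\sigma/2$.
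\end{proof}

\begin{lemma}\label{lem:high}
$\displaystyle2^pe^{-\gamma}+\int_2^{10}\Pr[D>t]\,dt^p\le\tau e^{-\gamma}\big(e^{-c_0pv/5}+12p\sigma\big)+O(v)$.
\end{lemma}
\begin{proof}
For $t\ge2$, apply Lemma~\ref{lem:void} with $B=G$ and $A=A(t)$. Lemma~\ref{lem:spread} gives $\sum_{s\notin A}y_sw(s)^2\le\beta v$, and we have $\Gamma\beta g+\Gamma_2\le c_0p/10$. Thus
\begin{equation}\label{eq:tail}
\Pr[D>t]\le e^{-\gamma}e^{\gamma\sigma+c_0pv/10}\,Z(t),\qquad\text{where }Z(t)=e^{-\kappa gW(t)-g\,y(A(t)\setminus G)} .
\end{equation}

Let $X$ be a random variable whose distribution function is $\Phi(t)=0$ for $t<2$ and $\Phi(t)=\min\{1,10W(t)\}$ for $t\ge2$. Let $n=\lceil p\rceil$. We claim that, for $t\ge2$,
\[
Z(t)\le(1-\Phi(t))^n+10^{-p}v .
\]
If $W(t)\le\frac1{20}$, then $(1-\Phi(t))^n\ge e^{-20nW(t)}\ge Z(t)$. Otherwise, since $W(2)\le\frac1{40}$, the sum of $y_sw(s)$ over $A(t)\setminus G$ is at least $\frac1{40}$. As $\sum_sy_sw(s)^2\le v$, Cauchy--Schwarz gives $y(A(t)\setminus G)\ge1/(1600v)$. Then $Z(t)\le e^{-2.5g}e^{-g/(1600v)}\le10^{-p}v$, and the claim holds.

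Let $X_1,\dots,X_n$ be independent copies of $X$. A minimum is at most a geometric mean, and $p/n\le1$. So
\begin{equation}\label{eq:min}
2^p+\int_2^{10}Z(t)\,dt^p\le\E\min_lX_l^p+v\le\big(\E X^{p/n}\big)^n+v\le(\E X)^p+v .
\end{equation}

It remains to bound $\E X$. Let $\omega=W(2)$, and let $t_0$ be the least $t$ with $W(t)\ge\frac1{10}$. Then $t_0\ge3-\eta$. We have $M=\int_0^\infty(1-\sigma-W(t))\,dt$, and $M\le3.2$ by~\eqref{eq:three}, so $t_0\le4$. Hence
\begin{align*}
\E X&=\int_0^{t_0}(1-\sigma-W(t))\,dt+\sigma t_0+\int_0^2W(t)\,dt-9\int_2^{t_0}W(t)\,dt\\
&\le M+4\sigma+2\omega-9(1-\eta)\omega\ \le\ 3-c_0v+10\sigma ,
\end{align*}
where the last step uses~\eqref{eq:three}. So $(\E X)^p\le\tau e^{-c_0pv/3+4p\sigma}$. By~\eqref{eq:tail} and~\eqref{eq:min}, the left side of the lemma is at most $\tau e^{-\gamma}e^{-c_0pv/5+6p\sigma}+O(v)$. Finally, $e^{6p\sigma}\le1+12p\sigma$.
\end{proof}

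\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a hard city, we add Lemmas~\ref{lem:low} and~\ref{lem:high}. Using $1+(\tau-1)e^{-\gamma}=\gamma$, we get
\[
\E D^p\le\gamma-\Big[(\gamma-1)\big(1-e^{-c_0pv/5}\big)-O(v)\Big]-\sigma\Big[\tfrac12\big(2^p-1.5^p\big)-12p\gamma\Big].
\]
Since $v\le1$, concavity gives $1-e^{-c_0pv/5}\ge v/2$. So both brackets are non-negative for large $p$. Together with Lemma~\ref{lem:easy}, this shows that every city $j$ pays at most $\gamma C_j^*$ in expectation. By Lemma~\ref{lem:open}, the expected opening cost is at most $\gamma\sum_if_iy_i$.
\end{proof}

\section{The bottleneck objective}\label{sec:supplier}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:supplier}]
Guess the optimal radius and scale it to $1$. By linear programming, find $y$ with $y(F)\le k$ and with mass at least $1$ within distance $1$ of every city. Take $R_j=1$, so that $G=F_j$ and $\sigma=0$. Fix $\eta\le\frac1{20}$, define failure with $t=3+10\eta$, and let $g=4\Gamma_1/\eta$. Open $O_0$ and $O_1$ as in the first two steps of $A(\alpha)$.

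A crowded city has $D\le\frac52$, as in~\eqref{eq:sure}. Any other city has $W(t)\ge\eta$. Indeed, otherwise $M\ge(3+10\eta)(1-\eta)>3+6\eta$, which contradicts~\eqref{eq:three}. So, by~\eqref{eq:lean}, a city with $D>t+\eta/2$ has a mass of at least $\eta/2$ of failed facilities in $F_j$. The vector
\[
y_i'=\frac2\eta\,y_i\,\mathbf 1[i\text{ fails}]
\]
is therefore feasible for the cities not yet served within squared distance $t+\eta/2$. By Lemma~\ref{lem:fail}, $\E\,y'(F)\le y(F)/2$.

Merge the copies of each facility and repeat with $y'$ and the remaining cities. No city remains once the total mass is below $1$, which takes $O(\log k)$ rounds in expectation. The expected number of open facilities is at most $2(g+2)k$, and the final radius is at most $\sqrt{3+11\eta}$. By Markov's inequality, a few independent trials give a solution with at most $4(g+2)k$ facilities.
\end{proof}

\section{The inapproximability threshold}\label{sec:hard}

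For a set $S$ of vertices of a hypergraph, let $\mathrm{miss}(S)$ be the fraction of edges disjoint from $S$. We start from the following form of Feige's theorem~\cite{Feige}, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:feige}
For every $\eps>0$, there is $r\ge3$ such that, given an $r$-partite $r$-uniform hypergraph and an integer $k$, it is NP-hard to distinguish between the following cases.
\begin{itemize}
\item[(Y)] Some $k$ vertices meet every edge.
\item[(N)] Every vertex set $S$ has $\mathrm{miss}(S)\ge e^{-|S|/k}-\eps$.
\end{itemize}
\end{lemma}

By adding isolated vertices, we identify each part with a field $\FF_P$, where $P\ge r^2$ is a large prime of polynomial size. The edges form a set $E\subseteq\FF_P^r$. Let $d$ be a constant, to be fixed later, and let $X=(\FF_P^d)^r$. For $x=(x_1,\dots,x_r)\in X^r$, we write $x_j=(x^1_j,\dots,x^r_j)$ with $x^i_j\in\FF_P^d$.

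The $i$th \emph{face} of $x$ is the pair $(i,x_{-i})$, where $x_{-i}$ omits $x_i$. Its \emph{label} is the following vertex of the $i$th part:
\[
\ell_i(x_{-i})=\sum_{h=1}^d\ \prod_{j\ne i}x^i_{j,h}.
\]
The facilities are all the faces. The cities are the tuples $x$ with $(\ell_1(x_{-1}),\dots,\ell_r(x_{-r}))\in E$. For a set $T$ of faces, let $\mathrm{unc}(T)$ be the number of cities with no face in $T$. Put $N=|E|\,|X|^r/P^r$ and $N'=|X|^{r-1}/P$.

\begin{lemma}\label{lem:lift}
For all $r\ge3$ and $\eps>0$, there is $d$ such that the following holds for large $P$. There are $(1\pm\eps)N$ cities, and each vertex labels $(1\pm\eps)N'$ faces. For every $\lambda\ge0$ and every set $T$ of faces,
\[
\frac{\mathrm{unc}(T)}N+\lambda\frac{|T|}{N'}\ \ge\ \min_S\big(\mathrm{miss}(S)+\lambda|S|\big)-\eps .
\]
\end{lemma}
\begin{proof}
Choose $n$ with $3r/\sqrt n\le\eps$, and let $d=2^r(rn+3)$. Put $\theta=P^{-d/2}\ge(r/P)^d$ and $\nu_{i,a}=P\cdot\mathbf 1[\ell_i=a]$. We use two facts.

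(a) \emph{For all but a fraction $r\theta$ of the tuples $x_{-i}$, the labels $\ell_j$ with $j\ne i$ are uniform and independent when $x_i$ is random.} Indeed, $\ell_j$ is a linear form in $x_i^j$. Its coefficient vector is the coordinatewise product of $r-2$ uniform vectors, which vanishes with probability at most $\theta$.

(b) \emph{Suppose that, for each $j\ne i$, the function $u_j(x_{-i})\in[-1,1]$ does not depend on $x_j$. Then $|\E(\nu_{i,a}-1)\prod_ju_j|\le P^{-rn-2}$.} This is the bound of~\cite{BNS}. Write $\nu_{i,a}-1=\sum_\chi\chi(\ell_i-a)$, over the nontrivial additive characters $\chi$. One application of Cauchy--Schwarz for each of the $r-1$ variables gives
\[
\Big|\E\,\chi(\ell_i)\prod_ju_j\Big|^{2^{r-1}}\le\E\,\chi\Big(\sum_h\prod_{j\ne i}\big(x^i_{j,h}-\tilde x^i_{j,h}\big)\Big)\le\theta ,
\]
where $\tilde x$ is an independent copy of $x$. The middle expression is the probability that a product of $r-2$ uniform vectors vanishes. Since $\theta^{2^{1-r}}=P^{-rn-3}$, fact (b) follows.

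Facts (a) and (b) give $\E\nu_{i,a}=1+o(1)$ and $\E\prod_i\nu_{i,e_i}=1+o(1)$ for every $e$. This proves the two counts.

For functions $0\le f_{i,a}\le\bar f_{i,a}$ of $x_{-i}$, define
\[
\Psi=\frac1{|E|}\sum_{e\in E}\E_x\prod_if_{i,e_i}+\lambda\sum_{i,a}\E\big(\bar f_{i,a}-f_{i,a}\big).
\]
Start with $\bar f_{i,a}=\nu_{i,a}$ and $f_{i,a}=\nu_{i,a}\mathbf 1[(i,x_{-i})\notin T]$. Then $\Psi$ is the left side of the desired inequality. For $i=1,\dots,r$ in turn, we replace the functions with first index $i$.

Let $d_a$ be the fraction of edges with $e_i=a$, so that $\sum_ad_a=1$. Let $D_a(x_{-i})$ be the average of $\E_{x_i}\prod_{j\ne i}f_{j,e_j}$ over these edges, with $D_a=0$ if there are none. The terms of $\Psi$ that involve the index $i$ are
\[
\sum_a\E\big[f_{i,a}d_aD_a+\lambda(\nu_{i,a}-f_{i,a})\big]\ \ge\ \sum_a\E\big[\nu_{i,a}\min\{d_aD_a,\lambda\}\big].
\]
Set $\bar f_{i,a}=1$ and $f_{i,a}=\mathbf 1[d_aD_a\le\lambda]$. These terms become $\sum_a\E\min\{d_aD_a,\lambda\}$. So $\Psi$ grows by at most
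\[
\sum_{a:\,d_a>0}d_a\,\big|\E(\nu_{i,a}-1)\,\phi_a(D_a)\big|,\qquad\text{where }\phi_a(t)=\min\{t,\lambda/d_a\}.
\]

Always $D_a\le P^{r-1}$, and by (a) we have $D_a\le1$ outside a set of measure $r\theta$. The Bernstein polynomial of $\phi_a$ of degree $n$ approximates it within $1/(2\sqrt n)$ on $[0,1]$, and the absolute values of its coefficients sum to at most $3^n$. Replacing $\phi_a$ by this polynomial changes the expectation by at most $3/(2\sqrt n)+O(\theta P^{rn+1})$. Each power $D_a^l$ with $l\le n$ is an average of products as in (b), multiplied by $P^{(r-1)l}$. So the polynomial contributes at most $3^nP^{-2}$. Hence the $r$ steps together increase $\Psi$ by at most $\eps$.

At the end, let $S_x$ be the set of vertices $(i,a)$ with $f_{i,a}(x_{-i})=0$. Then $\Psi=\E_x[\mathrm{miss}(S_x)+\lambda|S_x|]$, which is at least the minimum over $S$.
\end{proof}

As in~\cite{CKL}, represent a city $x$ by the indicator vector of $\{(j,x_j):1\le j\le r\}$, and represent a face by the indicator vector of its $r-1$ pairs. A city is at squared distance $1$ from its own faces, and at squared distance at least $3$ from all other faces. The instance has polynomial size.

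In case (Y), the faces labeled by the $k$ vertices number at most $(1+\eps)kN'$, and they include a face of every city. In case (N), take $\lambda=e^{-\gamma}/k$ for any $\gamma>0$. The function $e^{-x}+xe^{-\gamma}$ is minimized at $x=\gamma$, so every set $T$ of faces satisfies
\begin{equation}\label{eq:no}
\frac{\mathrm{unc}(T)}N+e^{-\gamma}\frac{|T|}{kN'}\ \ge\ (1+\gamma)e^{-\gamma}-2\eps .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\tau=3^{\alpha/2}$ and $\gamma=\gamma(\tau)$, so that $(\tau-1)e^{-\gamma}=\gamma-1$. Give every facility the opening cost $(\gamma-1)N/(kN')$. In case (Y), the optimum is at most $(1+\eps)\gamma N$. In case (N), inequality~\eqref{eq:no} shows that every solution costs at least
\[
(1-\eps)N+(\tau-1)\big((1+\gamma)e^{-\gamma}-2\eps\big)N\ \ge\ (\gamma^2-2\tau\eps)N .
\]
The ratio between the two cases tends to $\gamma$ as $\eps\to0$.
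\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:supplier}]
Let the number of suppliers be $k'=\lfloor2kN'\rfloor$, and take $\gamma=2\beta$ and $\eps<e^{-\gamma}/2$. In case (Y), the optimal radius is $1$. In case (N), inequality~\eqref{eq:no} gives $\mathrm{unc}(T)>0$ whenever $|T|\le\beta k'$. So the radius is then at least $\sqrt3$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

For large $\alpha$, the E$^\alpha$FLP has the same approximation threshold as the M$^{\alpha/2}$FLP. The natural linear program is enough to attain it. We conjecture that the two thresholds agree for every $\alpha\ge2$. For the squared Euclidean problem of~\cite{FMMP}, this would give the constant $1.463$ of Guha and Khuller, and Theorem~\ref{thm:hard} shows that no smaller ratio is possible. Our analysis does not reach this case. It needs a large $\gamma$, so that the sampling step sees enough of each kernel and the correction step uses only a small part of the budget.

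\appendix
\section{The covering instances}\label{app}

A Label Cover instance is a bipartite graph on $(U,V)$ with a map $\pi_{uv}\colon\Sigma_U\to\Sigma_V$ on each edge. A labeling satisfies the edge $uv$ if $\pi_{uv}$ sends the label of $u$ to the label of $v$. For every $\delta>0$, it is NP-hard to distinguish satisfiable instances from those in which no labeling satisfies more than a fraction $\delta$ of the edges. This holds for biregular graphs with surjective maps, and with degrees and alphabets bounded in terms of $\delta$~\cite{Feige,Raz}.

\begin{proof}[Proof of Lemma~\ref{lem:feige}]
Fix a large integer $t$. The vertices are the pairs $(u,a)\in U\times\Sigma_U$, and $k=|U|$. For each $v\in V$, each sequence $u_1,\dots,u_t$ of neighbors of $v$, and each map $\xi\colon\Sigma_V\to\{1,\dots,t\}$, create the edge
\[
\{(u_l,a):\ 1\le l\le t,\ \ \xi(\pi_{u_lv}(a))=l\}.
\]
Surjectivity makes every edge non-empty. A satisfying labeling gives $k$ vertices that meet all edges: if $v$ has label $b$, take $l=\xi(b)$.

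Now suppose that the instance has value at most $\delta$. Given $S$, let $L_u=\{a:(u,a)\in S\}$. For a random choice of $(v,u_1,\dots,u_t)$, the sum $Y=\sum_l|L_{u_l}|$ has mean $t|S|/k$. If the sets $\pi_{u_lv}(L_{u_l})$ are pairwise disjoint, then a random $\xi$ gives an edge that misses $S$ with probability at least $(1-1/t)^Y$.

Fix an integer $J$ and indices $l\ne l'$. The probability that $L_{u_l}$ and $L_{u_{l'}}$ have size at most $J$ and have intersecting projections is at most $J^2\delta$. To see this, label each $u$ by a random element of $L_u$, and label each $v$ by projecting a random element of the list of a random neighbor. By Jensen's inequality,
\[
\mathrm{miss}(S)\ge(1-1/t)^{t|S|/k}-(1-1/t)^J-t^2J^2\delta .
\]
As $t\to\infty$, the function $(1-1/t)^{tx}$ tends to $e^{-x}$ uniformly for $x\ge0$. Choosing $t$, then $J$, and then $\delta$ gives (N).

Degrees and edge sizes are bounded. So we can greedily color the vertices with a constant number of colors, in such a way that no edge repeats a color. Add unused colors so that there are $r\ge3$ in total, at least one of them unused. Complete each edge with a new private vertex of each missing color. The edges are now distinct, and the hypergraph is $r$-partite and $r$-uniform. A private vertex in $S$ can be exchanged for an original vertex of its edge, so (N) is preserved.
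\end{proof}

\end{document}
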